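\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Computational Universality of the Gravitational $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\cD}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{abstract}
Delvenne, K\r{u}rka and Blondel call a dynamical system universal if it is r.e.-complete to decide whether some trajectory, seen through a finite partition, is accepted by a given finite automaton. Following Moore, they asked whether the gravitational $N$-body problem is universal. We prove that it is, in the plane and in space, for every $N\geq 8$ and all positive masses. The initial conditions range over one fixed cube, the observer only learns which of four mutual distances lie below a fixed threshold, and every measurement may carry an error of fixed size.

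The proof rests on a symbolic result: four periodic clocks with unknown periods form a universal system. It follows as well that four uncoupled pendulums are universal, whereas no compact system with the shadowing property is.
\end{abstract}

\maketitle

\section{Introduction}

Turing machines have been embedded in many kinds of dynamical systems, among them maps of the square \cite{moore}, potential wells \cite{tao}, steady Euler flows \cite{cmpp} and planar billiards \cite{mr}. In these constructions the map, the potential, the metric or the table is designed around the machine. In the logistic family, Rojas and Yampolsky \cite{ry} obtain universality for exceptional, specially constructed parameters. It is another matter to find out whether a system handed to us by physics can compute. Moore \cite{moore} raised this question in 1990 for the gravitational $N$-body problem.

The question needs a definition, since any horseshoe `computes' if the answer may be written in the digits of the initial condition. Delvenne, K\r{u}rka and Blondel \cite{dkb} proposed one for symbolic systems. An observer with finitely many states watches the system through a finite partition, and the system is \emph{universal} if it is r.e.-complete to tell whether some trajectory makes a given observer accept. Under this definition the full shift is not universal. They gave the $N$-body problem as a long-term motivation, and left open the passage to systems in $\R^n$. Their questions on subsystems and on chaotic cellular automata were answered in \cite{salo,st}.

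For interacting particles, Reif and Tate \cite{rt} proved PSPACE-hardness of a reachability problem with electric charges. Smith \cite{smith} obtained a non-computability result for gravitation, with initial data given as arbitrary real numbers. Garrido and Mart\'{\i}n \cite{gm} showed that restricted problems with many primaries approximate arbitrary area-preserving maps, which is universality in another sense. The survey \cite{gmp} lists Turing universality of the $N$-body problem as open, even for one $N$ and one choice of masses.

This paper is concerned with two questions.
\begin{itemize}
\item Is the gravitational $N$-body problem universal, for a fixed $N$, when it is observed with a fixed finite precision?
\item If so, which feature of the dynamics is responsible?
\end{itemize}

We answer the first question positively for every $N\geq 8$ and all positive masses, for instance equal masses. The initial set, the partition and the size of the measurement errors do not depend on the computation. For $N\geq10$ the observer needs no watch either: the mere order of the close encounters already leads to an undecidable problem.

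The feature responsible is not chaos. A nearly parabolic binary passes through its pericenter at regular intervals, and the length of these intervals is an arbitrarily large number that a finite observer can exploit exactly. We show that four such clocks suffice. Two of them store a word in the continued fraction of the ratio of their periods. The other two drift slowly and act as two heads that read this word at different places.

Several ingredients come from elsewhere. Rosenberg \cite{rosenberg} showed that two one-way heads on a word lead to undecidability. Best approximations and continued fractions have been used to store finite sequences in logical theories \cite{ht,np}. Unknown durations cause undecidability in parametric timed automata \cite{ahv}, but there the clocks can be reset, while ours can only be watched. Automata reading a single, fixed torus rotation are studied in \cite{toric}, where decidability prevails. Our first estimates on receding binaries are of a kind familiar since Marchal and Saari \cite{ms}.

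Section \ref{sectdef} carries the definition of universality over to metric spaces. Section \ref{sectclocks} proves the symbolic result, and Section \ref{sectimprecise} extends it to imprecise clocks. The $N$-body problem is treated in Section \ref{sectnbody}. The scope of the result is discussed in Section \ref{sectdiscuss}.

\section{Observation with finite precision}\label{sectdef}

In \cite{dkb} the partitions are clopen, so that a small error never changes an observation. A connected space has no such partitions, and we therefore allow the observer to be mistaken near the boundaries.

Let $X$ be a metric space and let $f$ be a continuous map from an open subset of $X$ to $X$. For a flow, $f$ is the time-one map. We write $S^\eps$ for the set of points at distance less than $\eps$ from a set $S$.

\begin{defi}
Let $\Aa$ be a finite partition of $X$. A finite or infinite word $A_0A_1A_2\ldots$ over $\Aa$ is an \emph{$\eps$-reading} of $x$ if $f^t(x)\in A_t^\eps$ for every $t$.
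\end{defi}

All Turing machines below start on an empty tape.

\begin{defi}\label{defuniv}
The map $f$ is \emph{robustly universal} if there are a finite partition $\Aa$, a bounded set $U$ and $\eps>0$ such that all forward orbits from $U^\eps$ are defined, together with an algorithm that converts every Turing machine $M$ into a finite automaton over $\Aa$ with the following properties.
\begin{itemize}
\item If $M$ halts, there is $x\in U$ such that every infinite $\eps$-reading of $x$ has an accepted prefix.
\item If $M$ does not halt, no finite $\eps$-reading of a point of $U^\eps$ is accepted.
\end{itemize}
\end{defi}

The exact itinerary of a point is one of its $\eps$-readings. Hence, once $U$ is made a union of cells, the model-checking problem of \cite{dkb} is r.e.-hard for a robustly universal map. It remains so however the boundaries of the cells are displaced by less than $\eps$.

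The definition is not satisfied by every complicated system. Recall that $f$ has the \emph{shadowing property} if for every $\eps>0$ there is $\delta>0$ such that, for every finite or infinite sequence with $d(f(x_t),x_{t+1})<\delta$, some point $y$ satisfies $d(f^t(y),x_t)<\eps$ for all $t$. Horseshoes and Anosov diffeomorphisms have this property. The following statement adapts a result of \cite{dkb}.

\begin{prop}\label{propshadow}
A continuous map of a compact metric space with the shadowing property is not robustly universal.
\end{prop}

\begin{proof}
Suppose that $\Aa$, $U$, $\eps$ satisfy Definition \ref{defuniv}, and take $\delta$ from the shadowing property. Refine $\Aa$ and $\{U,X\setminus U\}$ into finitely many pieces of diameter less than $\delta$. Draw an edge from $B$ to $B'$ when $f(B)$ meets $B'$, and label each piece by its cell of $\Aa$. The labels of the paths that start in $U$ form a fixed regular language. It contains the exact itineraries of the points of $U$. By shadowing, each of its words is an $\eps$-reading of a point of $U^\eps$. So $M$ halts if and only if its automaton accepts a word of this language, which can be decided. This is a contradiction.
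\end{proof}

\section{Four clocks}\label{sectclocks}

Let $a,b,c,d$ be positive integers. Four clocks $\cA,\cB,\cC,\cD$ \emph{tick} at the multiples of $a,b,c,d$ respectively. The \emph{clock word} $\omega(a,b,c,d)$ is the infinite word over $\{0,1\}^4$ whose letter of index $n\geq0$ records which clocks tick at time $n$.

\begin{prop}\label{propfour}
From a Turing machine $M$ one can compute a finite automaton that accepts a prefix of some clock word if and only if $M$ halts.
\end{prop}

The proof takes up the rest of the section.

\subsection{Computations as recurrences}

We may assume that $M$ has a one-sided tape whose left end it never crosses, and that its initial state is not halting. Write a configuration as a word in which the scanned cell also carries the state. Let $\Gamma$ consist of all possible cell contents and a separator $\#$. Let $\square$ be the blank, let $q$ be the blank carrying the initial state, and call a letter \emph{halting} if it carries the halting state.

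Let $\Psi(x,y,z)$ be the next content of a cell that contains $y$ and has neighbors $x$ and $z$. We agree that $\Psi(x,\#,z)=\#$, so that a head which moves onto a separator disappears. For $\ell\geq3$ define an infinite word $w^\ell=w_0w_1\ldots$ by
\begin{equation}\label{eqrec}
w_0\ldots w_{\ell-1}=\#\,q\,\square^{\ell-3}\,\#,\qquad w_{t+\ell}=\Psi(w_t,w_{t+1},w_{t+2})\quad(t\geq0).
\end{equation}
This word lists the successive configurations of $M$, separated by $\#$, as long as the head stays in the first $\ell-2$ cells. If the head leaves them, no state appears afterwards. Hence \emph{$M$ halts if and only if some $w^\ell$ contains a halting letter}.

\subsection{Reading a word from the periods}

Fix a prime $p$. Suppose that $a<c<d$, and put
$$G=\gcd(a,b),\qquad J=\frac bG,\qquad \alpha=\frac{J(c-a)}G,\qquad \beta=\frac{J(d-a)}G .$$
The clocks $\cA$ and $\cB$ tick together exactly at the multiples of $Ja$. We call the time interval $[rJa,(r+1)Ja)$ \emph{row $r$}.

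Suppose that $J\geq2$. For $1\leq k<J$ let $o(k)\in\{1,\ldots,J-1\}$ be the residue of $-ka/G$ modulo $J$. The map $o$ is a permutation, and the first tick of $\cB$ after time $(rJ+k)a$ comes $G\,o(k)$ time units later.

We say that $k\in\{1,\ldots,J-1\}$ is a \emph{$\cC$-hit} in row $r$ if $\cB$ ticks in the interval $\bigl((rJ+k)a,(rJ+k)c\bigr]$. This is equivalent to
\begin{equation}\label{eqhit}
o(k)\leq (r+k/J)\,\alpha .
\end{equation}
The clock $\cC$ \emph{reads} the letter $z\in\Z/p\Z$ in row $r$ if the least $\cC$-hit of this row is congruent to $z$, while the preceding row either has no $\cC$-hit or has a least $\cC$-hit with another residue. Hits and readings of $\cD$ are defined likewise, with $d$ and $\beta$ in place of $c$ and $\alpha$.

For $m\geq1$ let $\lambda(m)$ be the least $k$ with $o(k)\leq m$. Reduce the sequence $\lambda(1),\lambda(2),\ldots$ modulo $p$ and replace each run of equal letters by one letter. We call the resulting word $z_0z_1\ldots$ the \emph{tape}. It depends on $a$ and $b$ only.

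\begin{lemm}\label{lemread}
If $\alpha\leq1/2$, then the letters read by $\cC$ are $z_0,z_1,\ldots$, in this order. If the run that gives $z_t$ begins at $\lambda(m)$, then $z_t$ is read in a row $r$ with $|r-m/\alpha|\leq1$. The same holds for $\cD$ and $\beta$.
\end{lemm}

\begin{proof}
Let $S_m=\{k:o(k)\leq m\}$ and $m_r=\lfloor r\alpha\rfloor$. By \eqref{eqhit}, the set of hits of row $r$ contains $S_{m_r}$ and is contained in $S_{m_{r+1}}$. These two sets differ by at most one element. So the set of hits is $S_{m'_r}$ for some $m'_r\in\{m_r,m_{r+1}\}$.

The sequence $m'_r$ is nondecreasing. It takes every value $m\geq0$, because $[m,m+1)$ contains two consecutive multiples of $\alpha$. Thus the least hits run through $\lambda(1),\lambda(2),\ldots$, with repetitions but without omissions. Finally, the first row $r$ with $m'_r\geq m\geq 1$ satisfies $(r-1)\alpha<m\leq(r+1)\alpha$.
\end{proof}

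\subsection{Writing a word into the periods}

The next lemma uses the classical description of a plane lattice by a Hirzebruch--Jung continued fraction.

\begin{lemm}\label{lemwrite}
Let $z_0,\ldots,z_n$ be nonzero residues modulo $p$, and let $H\geq2$ be an integer. There are coprime integers $0<u<J$ and integers $1=o_0<o_1<\cdots<o_{n+1}<J$ such that
$$H^t\leq o_t\leq(H+p)^t$$
and such that, when $o(k)$ is the residue of $ku$ modulo $J$,
$$\lambda(m)\equiv z_t \pmod p\qquad\text{for } o_t\leq m<o_{t+1},\ 0\leq t\leq n.$$
\end{lemm}

\begin{proof}
Put $k_{n+2}=0$ and $k_{n+1}=1$. For $t=n+1,\ldots,0$ define $k_{t-1}=h_tk_t-k_{t+1}$ with some $h_t\in\{H+1,\ldots,H+p\}$. For $t\geq1$ we choose $h_t$ so that $k_{t-1}\equiv z_{t-1}$. This is possible because, by induction, $k_t$ is invertible modulo $p$. The choice of $h_0$ is free. We have $k_{t-1}>k_t$, and we set $J=k_{-1}$.

Next put $o_{-1}=0$, $o_0=1$ and $o_{t+1}=h_to_t-o_{t-1}$ for $0\leq t\leq n+1$. Then $Ho_t\leq o_{t+1}\leq(H+p)o_t$. The vectors $v_t=(k_t,o_t)$ satisfy $v_{t-1}+v_{t+1}=h_tv_t$. So all pairs of consecutive vectors generate the same lattice and have the same determinant. Comparing the first pair with the last gives $o_{n+2}=J$. With $u=o_{n+1}$, the lattice is generated by $(1,u)$ and $(0,J)$, and thus equals $\{(k,o):o\equiv ku \pmod J\}$. It contains $(k_0,1)$, so $u$ and $J$ are coprime.

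Let $o_t\leq m<o_{t+1}$ with $0\leq t\leq n$. Since $o(k_t)=o_t$, we have $\lambda(m)\leq k_t$. If the inequality were strict, there would be a lattice point $(k,o)=xv_t+yv_{t+1}$ with $0<k<k_t$ and $0<o<o_{t+1}$. This is clearly impossible if $xy\geq0$. If $x>0>y$, then $o>0$ forces $x>|y|$, which gives $k>k_t$. If $y>0>x$, then $k>0$ forces $y>|x|$, which gives $o>o_{t+1}$. Hence $\lambda(m)=k_t$.
\end{proof}

\subsection{The automaton}

\begin{proof}[Proof of Proposition \ref{propfour}]
Take a prime $p>2|\Gamma|$ and a map $\pi:\Z/p\Z\to\Gamma$ under which every letter has at least two nonzero preimages. The automaton makes the following checks.
\begin{enumerate}
\item After time $0$, the clocks $\cA,\cC,\cD$ tick at distinct times, in the cyclic order $\cA,\cC,\cD,\cA,\ldots$
\item Rows $0$, $1$ and $2$ contain no hit.
\item The clocks $\cC$ and $\cD$ never read in the same row, and the readings come in an order of the form $\cD\cdots\cD\,\cC\cD\,\cC\cD\cdots$
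\item The letters read by $\cD$ before the third reading of $\cC$ are mapped by $\pi$ to a word $\#\,q\,\square\cdots\square\,\#$.
\item Every later letter read by $\cD$ has image $\Psi(x,y,z)$, where $x,y,z$ are the images of the last three letters read by $\cC$.
\end{enumerate}
It accepts at the end of a row if no check has failed and $\cD$ has just read one of these later letters with a halting image.

Finite memory is enough. Check (1) says that $ja<jc<jd<(j+1)a$ for all $j\geq1$ seen so far. So the intervals that define hits run from a tick of $\cA$ to the next tick of $\cC$ or $\cD$. Rows begin at the common ticks of $\cA$ and $\cB$, and $k$ is counted modulo $p$. Apart from the progress of the checks, the automaton only has to keep the residues of the least hits of two consecutive rows and the last three letters read by $\cC$.

Suppose that a prefix of $\omega(a,b,c,d)$ is accepted. Then $a<c<d$, and $J\geq2$ because there are hits. The index $k$ with $o(k)=1$ is not a $\cD$-hit in row $2$, so $\alpha<\beta<1/2$. By Lemma \ref{lemread}, both clocks read initial segments of the same tape $z_0z_1\ldots$ Let $\ell$ be the number of letters in check (4). By check (3), $\cD$ reads $z_{t+\ell}$ when the last three letters read by $\cC$ are $z_t,z_{t+1},z_{t+2}$. Checks (4) and (5) then show that the letters $\pi(z_t)$ read by $\cD$ obey \eqref{eqrec}. The last of them is halting, so $M$ halts.

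Conversely, suppose that $M$ halts. Choose $\ell$ and $n$ so that $w_n$ is the first halting letter of $w^\ell$. Then $n\geq\ell$. Choose nonzero residues $z_0,\ldots,z_n$ with $\pi(z_t)=w_t$ and $z_t\neq z_{t-1}$. Apply Lemma \ref{lemwrite} with $H\geq16$ so large that $(H+p)^{n}\leq2H^{n}$. Put $W=\ell-3$ and $\kappa=4H^W$. For a large integer $G$, let
$$a=G(2J-u),\qquad b=GJ,\qquad c=a+1,\qquad d=a+\kappa .$$
Then $\gcd(a,b)=G$ and $-a/G\equiv u\pmod J$, so the tape begins with $z_0\ldots z_n$. Moreover $\alpha=J/G$ and $\beta=\kappa J/G$. For large $G$ we have $3\beta<1$, which gives check (2).

By Lemma \ref{lemread}, $\cC$ reads $z_t$ within one row of $(G/J)\,o_t$, and $\cD$ reads it within one row of $(G/J)\,o_t/\kappa$. As long as the indices are at most $n$,
$$\frac{o_{t+W}}{\kappa}\leq\frac{H^t}2<o_t\leq2H^t<\frac{H^{t+1}}4\leq\frac{o_{t+W+1}}\kappa .$$
Hence, for large $G$, the clock $\cD$ first reads $z_0,\ldots,z_W$. Then $\cC$ reads $z_0$, $\cD$ reads $z_{W+1}$, $\cC$ reads $z_1$, and so on, always in distinct rows, until $\cD$ reads $z_n$. So checks (3), (4) and (5) succeed. Up to the end of the last row, the index $j$ of a tick of $\cA$ is at most $J(o_n/\beta+2)$. Therefore
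$$j(d-a)\leq G(o_n+2\beta)<GJ<a,$$
and check (1) succeeds too. The automaton accepts.
\end{proof}

\begin{coro}
Let $Z$ be the smallest one-sided subshift that contains $(10^{g-1})^\omega$ for all $g\geq1$. The countable subshift $Z^4$ is universal in the sense of \cite{dkb}.
\end{coro}

\begin{proof}
The language of $Z^4$ is recursive, and its words that begin with $(1,1,1,1)$ are exactly the prefixes of clock words.
\end{proof}

\section{Imprecise clocks}\label{sectimprecise}

A physical clock has a real period, and its ticks are seen with some error. We now show that this does no harm, provided that the error is bounded independently of the period. When the cells of $\Aa$ are indexed by $\{0,1\}^k$, a reading consists of $k$ binary \emph{tracks}.

\begin{defi}
Let $U$ be bounded, and suppose that all forward orbits from $U^\eps$ are defined. The data $f,\Aa,U,\eps$ \emph{carry $k$ clocks} if there are an integer $K\geq1$ and, for every $x\in U^\eps$ and $i\leq k$, a set $P_i(x)$ that is either empty or a progression $\{\varphi+jT:j\geq1\}$ with $T>0$, such that the following conditions hold.
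\begin{itemize}
\item[(C1)] In every infinite $\eps$-reading of $x$, each time at which track $i$ shows $1$ is within $K$ of a point of $P_i(x)$, and each point of $P_i(x)$ is within $K$ of such a time.
\item[(C2)] For all integers $T_1,\ldots,T_k\geq K$ and $n\geq1$ there are $x\in U$ and an integer $t_0$ such that every $P_i(x)$ has consecutive terms $p_{-1},p_0,\ldots,p_n$ with $|p_j-t_0-jT_i|\leq1$.
\end{itemize}
\end{defi}

Both conditions remain true if $K$ is increased.

\begin{prop}\label{propimprecise}
A map that carries four clocks is robustly universal.
\end{prop}

\begin{proof}
Let $\Lambda=100K$. We describe a nondeterministic automaton, which can then be determinized. It guesses a time $t_0$ and reads consecutive blocks of length $\Lambda$, with centers $t_0,t_0+\Lambda,t_0+2\Lambda,\ldots$ It rejects if a track shows $1$ at distance more than $2K$ from the center of its block. From each block it forms the letter of $\{0,1\}^4$ that records which tracks show a $1$. It requires the first letter to be $(1,1,1,1)$, and it passes the letters to the automaton of Proposition \ref{propfour}.

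Suppose that it accepts a reading of $x\in U^\eps$ after the blocks $0,\ldots,n$. Extend the reading to an infinite one and fix a track $i$. Let $p_0<\cdots<p_s$ be the terms of $P_i(x)$ in the interval $I=[t_0-25K,\,t_0+n\Lambda+25K]$. By (C1), each $p_j$ lies within $3K$ of a center $t_0+n_j\Lambda$, and the $n_j$ are exactly the blocks in which the track shows a $1$. In particular $n_0=0$. Since $p_{j+1}-2p_j+p_{j-1}=0$, we get
$$\Lambda\,|n_{j+1}-2n_j+n_{j-1}|\leq12K<\Lambda .$$
So $n_j=jg$ for some integer $g$, where we take $g=n+1$ if $s=0$. If $s\geq1$, the next term $2p_s-p_{s-1}$ is within $9K$ of $t_0+(s+1)g\Lambda$ and is not in $I$. Hence $(s+1)g>n$, and in particular $g\geq1$. Thus the track marks exactly the multiples of $g$. The letters passed on form a prefix of a clock word, and $M$ halts.

Conversely, suppose that $M$ halts, and let the letters of index $0,\ldots,n$ of $\omega(g_1,g_2,g_3,g_4)$ form an accepted word. Apply (C2) with $T_i=\Lambda g_i$ and with $n+1$ in place of $n$. By (C1) we have $p_{-1}\geq-K$, so the blocks lie in positive time. The terms $p_j$ with $j<0$ or $j>n$ are too far away to produce a $1$ in the blocks $0,\ldots,n$. For $0\leq j\leq n$, the term $p_j$ produces at least one $1$, and only within $K+1$ of the center of block $jg_i$. So every $\eps$-reading of $x$ is accepted when the automaton guesses $t_0$.
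\end{proof}

\begin{coro}\label{corpend}
The time-one map of four uncoupled pendulums, $\ddot\theta_i=-\sin\theta_i$, is robustly universal on the compact set where all energies $E_i=\dot\theta_i^2/2-\cos\theta_i$ are at most $2$.
\end{coro}

\begin{proof}
Take angles in $(-\pi,\pi]$, and let track $i$ show whether $|\theta_i|<3/2$. Consider the state in which each pendulum has energy $1$ and passed through $\theta=0$ two time units ago with positive velocity. Let $U$ be a small cube centered at this state. Choose $\eps\leq1/4$ so that on $U^\eps$ we have $|E_i-1|<1/10$, $2<\theta_i<\pi$ and $\dot\theta_i>0$.

Let $P_i(x)$ be the set of positive times at which $\theta_i=0$. It is empty if $E_i=1$, and otherwise it is a progression with a difference $T(E_i)$. The speed is always less than $2.1$, and it exceeds $1$ where $|\theta_i|\leq7/4$. This gives (C1).

For $E>1$ the function $T(E)$ is continuous and decreasing, and it tends to infinity as $E\to1$. Given large integers $T_i$, choose $E_i>1$ with $T(E_i)=T_i$, and start each pendulum two time units after a passage through $0$. This state lies in $U$, and (C2) holds with $t_0=2T_1T_2T_3T_4-2$.
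\end{proof}

\section{The gravitational $N$-body problem}\label{sectnbody}

We consider $N$ bodies with positive masses $m_1,\ldots,m_N$, moving in $\R^2$ or $\R^3$ according to
$$\ddot q_l=\sum_{j\neq l}m_j\,\frac{q_j-q_l}{|q_j-q_l|^3}.$$
The space of positions and velocities is given the maximum norm.

\begin{theo}\label{theomain}
For every $N\geq8$ and all positive masses, the time-one map of the planar or spatial $N$-body problem is robustly universal. The set $U$ can be taken to be a cube with rational vertices, and the partition to be defined by the four inequalities
$$|q_{2i}-q_{2i-1}|<2R\qquad(i=1,2,3,4)$$
for some integer $R$.
\end{theo}

If the masses are computable and $\eps$ is rational, the automata that accept some $\eps$-reading of some point of $U^\eps$ can be enumerated. Indeed, acceptance is an open condition on the initial point, so it can be confirmed by numerical integration from a rational point. The model-checking problem is then r.e.-complete.

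By Proposition \ref{propimprecise}, the theorem follows from the next statement, which is proved in Sections \ref{subinit} to \ref{subset}.

\begin{prop}\label{propbinaries}
If $2k\leq N$, the time-one map carries $k$ clocks, with $U$ a rational cube and with track $i$ showing whether $|q_{2i}-q_{2i-1}|<2R$.
\end{prop}

\subsection{The initial set}\label{subinit}

Divide the bodies into \emph{groups}: the pairs $\{2i-1,2i\}$ for $i\leq k$, and the remaining single bodies. For a given pair we drop the index $i$ and write
$$\mu=m_{2i-1}+m_{2i},\qquad r=q_{2i}-q_{2i-1},\qquad v=\dot r,\qquad \rho=|r|,$$
$$E=\frac{|v|^2}2-\frac\mu\rho,\qquad \Theta=|r\wedge v| .$$
Then $\ddot r=-\mu r/\rho^3+F$, where $F$ is the difference between the accelerations that the other bodies give to the two members of the pair.

Fix an integer $R\geq1$ and a number $\eta>0$ such that, for every pair,
\begin{equation}\label{eqR}
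R^{3/2}\geq(4/\mu)^{3/2}+3\sqrt\mu,\qquad \eta\leq\frac{\mu}{80R}.
\end{equation}
For each pair choose $r^0,v^0$ with $\rho=4R$, $E=0$, $\Theta=1$ and $r^0\cdot v^0>0$. This is possible because $R>4/\mu$, so that $|v^0|^2=\mu/(2R)$ exceeds $1/(4R)^2$.

Let $\xi$ be a unit vector and let $L$ be large. Denote by $x_L$ the state in which every pair has the relative data $r^0,v^0$, and in which the center of mass of group number $g$ has position and velocity both equal to $gL\xi$. Choose a rational $\eps>0$, independent of $L$, such that a displacement of less than $\eps$ changes each $\rho$ by less than $R$, and such that within distance $3\eps$ of $x_L$ every pair satisfies
\begin{equation}\label{eqinit}
3R<\rho<5R,\qquad r\cdot v>0,\qquad \tfrac34<\Theta<\tfrac32,\qquad |E|<\eta .
\end{equation}
Let $U$ be a rational cube that contains the ball of radius $\eps$ about $x_L$ and lies in the ball of radius $2\eps$.

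We put $\delta=L^{-3}$. The letter $C$ denotes constants that depend neither on $L$ nor on the initial point in $U^\eps$. We increase $L$ finitely many times during the proof.

\subsection{Receding binaries}

\begin{lemm}\label{lemrecede}
Every solution that starts in $U^\eps$ exists for all $t\geq0$. For each pair, $|E|\leq2\eta$ and $E$ tends to a limit $E_*$, and we have
\begin{equation}\label{eqtide}
|F|\leq\frac{C\delta\rho}{(1+t)^3},\qquad |E-E_*|\leq\frac{C\delta}{1+t},\qquad \frac{d}{dt}(r\cdot v)\geq2E_*+\frac\mu{2\rho}.
\end{equation}
If $E_*\geq0$, then $r\cdot v>0$ and $\rho>3R$ at all times. If $E_*<0$, then
\begin{equation}\label{eqbound}
\Bigl|\frac d{dt}\rho^{3/2}\Bigr|\leq3\sqrt\mu,\qquad \tfrac12\leq\Theta\leq2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $[0,t')$ be the largest interval on which the solution exists, all pairs satisfy $|E|\leq2\eta$, and the convex hulls of distinct groups are at distance at least $L(1+t)/2$. We work on this interval.

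The speed $|v|$ is bounded whenever $\rho\geq R$. Hence $\rho\leq C(1+t)$ and
$$\rho^2|v|^2=2E\rho^2+2\mu\rho\leq C(1+t)^2 .$$
The center of group $g$ has acceleration at most $C/(L^2(1+t)^2)$, so it stays within $C(1+t)$ of $gL(1+t)\xi$. Thus distinct hulls are at distance at least $(L-C)(1+t)$.

On the segment joining the members of a pair, the field of the other bodies has derivative at most $C/(L^3(1+t)^3)$. This gives the bound on $F$. Therefore $|\dot E|=|v\cdot F|\leq C\delta/(1+t)^2$, and $|E|\leq\eta+C\delta$. For large $L$ the inequalities that define $t'$ hold with room to spare. So $[0,t')$ is the whole interval of existence.

Let $E_*$ be the limit of $E$ as $t\to t'$. Both $|E-E_*|$ and $|r\cdot F|$ are at most $C\delta/(1+t)$, hence at most $C\delta/\rho$. For large $L$ we get
\begin{equation}\label{eqsmall}
2|E-E_*|+|r\cdot F|\leq\frac\mu{2\rho}.
\end{equation}
Since the derivative of $r\cdot v$ is $2E+\mu/\rho+r\cdot F$, this proves \eqref{eqtide}.

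If $E_*\geq0$, then $r\cdot v$ increases, so it stays positive and $\rho$ increases.

If $E_*<0$, then \eqref{eqsmall} gives $|v|^2\leq4\mu/\rho$, whence the first bound in \eqref{eqbound}. It follows that $\rho\leq C(1+t)^{2/3}$. The derivative of $r\wedge v$ is $r\wedge F$, of norm at most $C\delta(1+t)^{-5/3}$. This is integrable, so the bound on $\Theta$ follows from \eqref{eqinit}. Finally $\Theta^2\leq\rho^2|v|^2\leq4\mu\rho$, so $\rho\geq1/(16\mu)$.

In both cases all mutual distances are bounded below. Hence the accelerations are bounded and $t'=\infty$.
\end{proof}

\subsection{Regularity of the ticks}

A \emph{passage} of a pair is a time $t>0$ at which $r\cdot v=0$ and $\rho<R$. There are none if $E_*\geq0$. The important point in the next lemma is that its bounds do not depend on the period, which may be arbitrarily long.

\begin{lemm}\label{lemticks}
Suppose that $E_*<0$, and put $T=2\pi\mu\,(2|E_*|)^{-3/2}$. Then $T\geq1$, the passages form an infinite sequence $1<\tau_1<\tau_2<\cdots$, and there is $\varphi\in[-T,T]$ such that:
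\begin{enumerate}
\item $|\tau_j-\varphi-jT|\leq1/4$ for all $j\geq1$;
\item if $|t-\tau_j|\leq1$ for some $j$, then $\rho(t)\leq R$;
\item if $\rho(t)<3R$, then $|t-\varphi-jT|\leq C$ for some $j\geq1$;
\item $r\cdot v$ does not vanish when $\rho=R$, and its derivative is positive at every passage.
\end{enumerate}
\end{lemm}

\begin{proof}
Put
$$a_*=\frac\mu{2|E_*|},\qquad \nu_*=\sqrt{\frac\mu{a_*^3}}=\frac{2\pi}T,\qquad t_1=\frac1{20\nu_*}.$$
From $|E_*|\leq2\eta$ and \eqref{eqR} we get $a_*\geq20R$, $\nu_*<1/20$ and $t_1>1$.

For $t\leq t_1$, the bounds \eqref{eqinit} and \eqref{eqbound} give
$$\rho^{3/2}\leq(5R)^{3/2}+3\sqrt\mu\,t_1\leq\Bigl(\frac18+\frac3{20}\Bigr)a_*^{3/2}<(a_*/2)^{3/2}.$$
Hence $\mu/(2\rho)>2|E_*|$, and $r\cdot v$ increases by \eqref{eqtide}. So $r\cdot v>0$ and $\rho>3R$ on $[0,t_1]$.

From now on let $t\geq t_1$. We have $|E-E_*|\leq C\delta\nu_*\leq C\delta|E_*|$. For large $L$ the energy $E$ is therefore negative, and the osculating Kepler orbit is an ellipse. Its semi-major axis, mean motion and eccentricity satisfy
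$$a=\frac\mu{2|E|}\geq20R,\qquad \nu=\sqrt{\frac\mu{a^3}}\in\Bigl[\frac{\nu_*}2,2\nu_*\Bigr],\qquad e^2=1-\frac{2|E|\Theta^2}{\mu^2}\geq\frac14 ,$$
where the last bound uses $\eta\leq\mu^2/320$. We also have $\rho\leq2a$, $\rho|v|^2\leq2\mu$ and $\rho|v|\leq2\sqrt{\mu a}$. Consequently
$$|\dot\nu|=\frac{3\,|v\cdot F|}{\sqrt{\mu a}}\leq\frac{C\delta}{t^3},\qquad\text{so}\qquad|\nu-\nu_*|\leq\frac{C\delta}{t^2}.$$

The eccentric anomaly $u$ and the mean anomaly $\psi$ are defined by
$$e\cos u=1-\frac\rho a=\frac{\rho|v|^2}\mu-1,\qquad e\sin u=\frac{r\cdot v}{\sqrt{\mu a}},\qquad \psi=u-e\sin u .$$
Regard them as functions of $(r,v)$. The gradients of $e\cos u$ and $e\sin u$ with respect to $v$ have norms at most
$$\frac{2\rho|v|}\mu\qquad\text{and}\qquad\frac\rho{\sqrt{\mu a}}+\frac{\rho|v|^2}\mu\sqrt{\frac a\mu}$$
respectively, and both are at most $4\sqrt{a/\mu}$. Since $e\geq1/2$, it follows that $|\nabla_v\psi|\leq20\sqrt{a/\mu}$. Along Kepler motion $\dot\psi=\nu$, so along our solution $\dot\psi=\nu+\nabla_v\psi\cdot F$. As $\nu t\geq1/40$,
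$$|\nabla_v\psi\cdot F|\leq\frac{C\delta\,a^{3/2}}{\sqrt\mu\;t^3}=\frac{C\delta}{\nu t^3}\leq\frac{C\delta}{t^2}.$$
We conclude that $|\dot\psi-\nu_*|\leq C\delta/t^2$.

Now $1/t^2\leq1/t_1=20\nu_*$, and the integral of $1/t^2$ over $[t_1,\infty)$ is also $20\nu_*$. So for large $L$ a continuous determination of $\psi$ is increasing, and there is $\varphi$ with
\begin{equation}\label{eqphase}
|\psi(t)-\nu_*(t-\varphi)|\leq\nu_*/4\qquad(t\geq t_1).
\end{equation}
Since $r\cdot v>0$ at $t_1$, we may take $\psi(t_1)\in(0,\pi)$. Then \eqref{eqphase} at $t_1$ gives $|\nu_*\varphi|\leq2\pi$, that is, $|\varphi|\leq T$.

The zeros of $r\cdot v$ are the times at which $\psi\in\pi\Z$. At odd multiples of $\pi$ we have $\rho=a(1+e)\geq20R$. At even multiples,
$$\rho=a(1-e)=\frac{\Theta^2}{\mu(1+e)}\leq\frac4\mu<R .$$
So the passages are given by $\psi(\tau_j)=2\pi j$ for $j\geq1$, and (1) follows from \eqref{eqphase}. Claim (2) follows from $\rho(\tau_j)\leq4/\mu$, \eqref{eqbound} and \eqref{eqR}. At a passage the derivative of $r\cdot v$ is at least $\mu/(2R)-4\eta>0$, which proves (4).

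For (3), let $\rho(t)<3R$, and write $u=2\pi j+u'$ with $|u'|\leq\pi$. We have $j\geq1$, because $\rho$ increases until $\psi$ reaches $\pi$. From
$$\rho/a=1-e\cos u'\geq e(1-\cos u')\geq(u'/\pi)^2$$
we obtain
$$|\psi-2\pi j|=\int_0^{|u'|}(1-e\cos s)\,ds\leq|u'|\,\frac\rho a\leq\pi\Bigl(\frac\rho a\Bigr)^{3/2}=\frac{\pi\nu\rho^{3/2}}{\sqrt\mu}\leq C\nu_* .$$
Together with \eqref{eqphase}, this proves (3).
\end{proof}

\subsection{Setting the clocks}\label{subset}

\begin{proof}[Proof of Proposition \ref{propbinaries}]
Let $P_i(x)$ be empty if pair $i$ has $E_*\geq0$, and let it be the progression $\{\varphi+jT:j\geq1\}$ of Lemma \ref{lemticks} otherwise. In an $\eps$-reading, the track of a pair must show $1$ when $\rho\leq R$, and it can show $1$ only when $\rho<3R$. So (C1) follows from Lemma \ref{lemrecede} and claims (1) to (3) of Lemma \ref{lemticks}.

Let $\tau^{(i)}_j$ be the $j$th passage of pair $i$, with the value $\infty$ if there is none. Passages are simple zeros of $r\cdot v$, and such zeros occur neither at $t=0$ nor at $\rho=R$. By continuous dependence on the initial point, $\tau^{(i)}_j$ is a continuous map from $U$ to $(0,\infty]$.

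For $s\in[-\sigma,\sigma]^k$, modify $x_L$ by multiplying the relative velocity of pair $i$ by $1+s_i$, keeping all centers and their velocities. We fix $\sigma\in(0,1)$, independent of $L$, so that these states lie in $U$. The initial energy of pair $i$ is $((1+s_i)^2-1)\mu/(4R)$, and $E_*$ differs from it by at most $C\delta$. Hence, for large $L$, this pair has no passage when $s_i=\sigma$. When $s_i=-\sigma$ it has $E_*<0$ and $T\leq T_0$, for some constant $T_0\geq1$. We now fix $L$ and take $K\geq3T_0$.

Let $T_1,\ldots,T_k\geq K$ and $n$ be given. Let $t_0$ be a large common multiple of the $T_i$, put $n_i=t_0/T_i$, and consider the continuous functions
$$g_i(s)=\min\bigl(\tau^{(i)}_{n_i},2t_0\bigr)-t_0 .$$
On the face $s_i=\sigma$ we have $g_i>0$. On the face $s_i=-\sigma$ we have $g_i<0$, since there
$$\tau^{(i)}_{n_i}\leq(n_i+1)T_0+\tfrac14<3n_iT_0\leq t_0 .$$
The Poincar\'e--Miranda theorem \cite{miranda} states that continuous functions $g_1,\ldots,g_k$ on a $k$-dimensional cube have a common zero if each $g_i$ has opposite signs on the $i$th pair of opposite faces. So there is a point $x\in U$ for which $\tau^{(i)}_{n_i}=t_0$ for all $i$.

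For this point, the progression of pair $i$ satisfies $|\varphi+n_iT-n_iT_i|\leq1/4$. Since $|\varphi|\leq T$, we get
$$(n_i-1)\,|T-T_i|\leq T_i+\tfrac14 .$$
If $t_0$ is large enough, then $n_i\geq2$ and $n|T-T_i|\leq3/4$. The terms $p_j=\varphi+(n_i+j)T$ then satisfy $|p_j-t_0-jT_i|\leq1$ for $-1\leq j\leq n$. This is (C2), and Theorem \ref{theomain} is proved.
\end{proof}

\subsection{The order of close encounters}

A fifth binary can replace the observer's watch. Take $k=5$ above. An \emph{encounter word} of a solution lists the numbers $i\in\{1,\ldots,5\}$ of the pairs in the chronological order of their passages, with ties broken arbitrarily.

\begin{coro}
Let $N\geq10$, with arbitrary positive masses. No algorithm decides whether a given regular language contains a prefix of an encounter word of a solution that starts in $U$.
\end{coro}

\begin{proof}
For $i\leq4$, let track $i$ show $1$ at step $s\geq 0$ if the letter $i$ occurs after exactly $s$ letters $5$. A finite automaton can compute these tracks, and it completes no step if pair $5$ has no passage. Otherwise let $\varphi',T'$ be the data of pair $5$, and apply the map $t\mapsto(t-\varphi')/T'$ to the other four progressions. By Lemma \ref{lemticks}, the tracks satisfy (C1) with constant $2$ for the rescaled progressions.

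For (C2), assume $K\geq4$ and set the five clocks to the periods $KT_1,\ldots,KT_4$ and $K$, on $n'$ terms with $n'$ much larger than $n\max T_i$. Then $|T'-K|\leq2/n'$. If $p'_0=\varphi'+s_0T'$ is the term of pair $5$ near $t_0$, the terms of pair $i$ satisfy $|p_j-p'_0-jT_iT'|\leq3\leq T'$ for $-1\leq j\leq n$. After rescaling, this is (C2) with the integer $s_0$ in place of $t_0$. The proof of Proposition \ref{propimprecise} uses only (C1) and (C2), so it applies to these tracks.
\end{proof}

\section{Discussion}\label{sectdiscuss}

\subsection{Who computes}

The division of labor is the one intended in \cite{dkb}. The automaton is a finite control, which contains the program, and the dynamical system supplies all the unbounded memory. The scheme is nondeterministic: the machine halts when some initial condition in $U$ leads to acceptance. In our construction the successful initial condition holds a complete run of the machine in its periods, and the observer verifies this run. The initial condition of a horseshoe can hold a run too, but Proposition \ref{propshadow} shows that no finite observer is able to verify it.

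We do not prove that the $N$-body flow carries out a machine step by step from a prescribed initial point, which is the notion of simulation used in \cite{mr,gmp}. Nor do we treat noise that keeps acting on the bodies. The errors that we allow are errors of measurement.

\subsection{Chaos}

The pendulums of Corollary \ref{corpend} form an analytic, completely integrable system with zero topological entropy. So for the present definition an integrable system can be universal, while a uniformly hyperbolic one with the shadowing property cannot. Other definitions give other answers. Universality implies positive entropy in the setting of \cite{ry}, and compact volume-preserving systems are never universal in the sense of Cotler and Rezchikov \cite{cr}, where whole open sets must follow the computation.

\section{Conclusions and future work}

The gravitational $N$-body problem is universal for all $N\geq8$ and all masses, under observations of fixed range and fixed precision. Several questions remain.

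Is the three-body problem robustly universal? Our method does not reach the cases $3\leq N\leq7$. Does Proposition \ref{propfour} hold with three clocks? A positive answer would give $N=6$, by Proposition \ref{propbinaries} and the proof of Proposition \ref{propimprecise}.

Our binaries recede from each other forever. Can universality occur among motions that stay in a compact part of the phase space? Is it undecidable whether some orbit leads from one given open set to another, with no observer in between? Finally, Proposition \ref{propimprecise} asks little of a system, and it may be worth looking for four clocks in the other equation named in \cite{dkb}, that of Navier and Stokes.

\end{document}
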